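\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{The Hilton-Milner Theorem from a codegree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Erd\H{o}s-Ko-Rado and Hilton-Milner Theorems hold inside
every $k$-uniform set family whose nonzero codegrees are at least
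$(1+o(1))k$. The bounds are sharp, and the codegree condition is
asymptotically best possible.
\end{abstract}
\maketitle

An intersecting family is one in which every two members meet. When no
element is common to all the members, its size is governed by a classical
result; a short proof is in \cite{BW1}.

\begin{thm}[Hilton and Milner 1967 \cite{HM}]\label{thm:HM}
For $n\geq2k$, an intersecting family of $k$-subsets of $[n]$ with no common
element has at most $\binom{n-1}{k-1}-\binom{n-1-k}{k-1}+1$ members.
\end{thm}

We will see that, in almost the whole range, this bound comes from a local
property of the family of all $k$-subsets of $[n]$. Let $\cH$ be any nonempty
family of $k$-subsets (\emph{edges}) of a finite set $V$ (of \emph{vertices}).
For $n\geq k$, call $\cH$ \emph{$n$-thick} if every $(k-1)$-subset of an edge
lies in at least $n-k+1$ edges. The size of $V$ is unrestricted. Throughout,
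$s$ is the largest number of edges of $\cH$ through a vertex, and
\[
\beta_j=\binom{n-1-j}{k-1}\bigg/\binom{n-1}{k-1}.
\]

\begin{thm}\label{thm:Main}
There is an absolute constant $C$ with the following property. Let $k\geq4$
and $n\geq2k+Ck^{3/4}\log k$, and let $\cH$ be $n$-thick. If
$\cF\subseteq\cH$ is intersecting and has no common vertex, then
\[
|\cF|\leq(1-\beta_k)s+1.
\]
\end{thm}

\begin{cor}\label{cor:EKR}
Let $k\geq2$ and $n\geq2k+Ck^{3/4}\log k$. Every largest intersecting
subfamily of an $n$-thick family consists of all the edges through some vertex.
\end{cor}

When $\cH$ consists of all $k$-subsets of $[n]$, the bound of
Theorem~\ref{thm:Main} is that of Theorem~\ref{thm:HM}, so it is attained for
every $n$ and $k$. The term $2k$ cannot be lowered, since the $k$-subsets of
$[2k-1]$ form a family that is both $(2k-1)$-thick and intersecting. Most of
the work goes into the following stability statement.

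\begin{thm}\label{thm:Stability}
Let $k$ be sufficiently large, let $n\geq2k+k^{3/4}\log k$, and let $\cH$ be
$n$-thick. For every intersecting $\cF\subseteq\cH$ there is a vertex $v$ such
that $\cB=\{F\in\cF:v\notin F\}$ satisfies
\[
|\cF|+k^{-2}|\cB|\leq\bigl(1+e^{-k^{1/4}\log k}\bigr)s.
\]
\end{thm}

For weighted sums of complete families, a separate argument reaches the exact
threshold $2k$.

\begin{thm}\label{thm:Weighted}
Give nonnegative weights to finitely many sets, each of size at least $2k$,
and give each $k$-set the total weight of those that contain it. Then the
maximum weight of an intersecting family of $k$-sets is attained by the
$k$-sets through some vertex.
\end{thm}

Earlier work concerns one kind of $n$-thick family, namely the $k$-element
faces of a simplicial complex whose facets all have at least $n$ vertices.
Holroyd and Talbot \cite{HT} (for independence complexes of graphs) and Borg
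\cite{Borg09} (in general) conjectured that intersecting families of such faces
have size at most $s$ when $n\geq2k$. Borg proved this for $n$ of order $k^3$.
The closest result to ours is that of Kupavskii \cite{Kupavskii}, who proved it
for $n$ of order $k\log k$, together with a stability estimate. Sharp bounds of
Hilton-Milner type were found by Borg \cite{Borg13} for shifted complexes, and
by Bulavka and Woodroofe \cite{BW2} for complexes of high depth that are
shifted with respect to $k+1$ vertices.

Theorem~\ref{thm:Main} needs no shiftedness, no depth, and no faces larger than
the edges themselves. It applies, for example, to the facets of a pure
$(k-1)$-dimensional complex in which every ridge lies in at least $(1+o(1))k$
facets, and to the bases of a rank $k$ matroid whose cocircuits have at least
$(1+o(1))k$ elements. The smallest nonzero codegree also appears in work of
Balogh, Lemons and Palmer \cite{BLP}, who impose a condition on $\cF$ rather
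than on $\cH$.

\subsection*{Thickness}

Let $\cG$ be an $m$-thick family of $a$-sets, with $a\geq1$. The \emph{link} of
a vertex $v$ of positive degree is $\{A\setminus v:v\in A\in\cG\}$, and it is
$(m-1)$-thick. In an edge through $v$, we can exchange $v$ for another vertex
in at least $m-a$ ways, and an edge avoiding $v$ arises in this way at most $a$
times. Hence, as in \cite{Kupavskii},
\begin{equation}\label{eq:pi}
\pi_v:=\frac{\deg v}{a|\cG|}\leq\frac1m .
\end{equation}
The numbers $\pi_v$ sum to $1$. Choosing $v$ with probability $\pi_v$, and then
a uniform edge through $v$, gives a uniform edge of $\cG$. Applying
(\ref{eq:pi}) to successive links of $\cH$ shows that
\begin{equation}\label{eq:spread}
\text{any $j\geq1$ vertices lie together in at most $q^{j-1}s$ edges, where }
q=\frac{k-1}{n-1}.
\end{equation}

Vectors $\xi_v\in\R^m$ are in \emph{general position} if any $m$ or fewer of
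them are independent. We write $\xi_A=\bigwedge_{v\in A}\xi_v$; the sign will
not matter. A \emph{$p$-random} set contains each available vertex
independently with probability $p$.

\begin{lem}\label{lem:Compare}
Let $\cG$ be an $m$-thick family of $a$-sets, where $0\leq a\leq m$.
\begin{enumerate}
\item If the $\xi_v\in\R^m$ are in general position and $\cA\subseteq\cG$, then
the $\xi_A$ with $A\in\cA$ span a space of dimension at least
$\binom ma|\cA|/|\cG|$.
\item Let $f\geq0$ be an increasing function of sets, let $A$ be a uniform edge
of $\cG$, and let $S$ be $p$-random, with $p<1$. Then
\[
\E f(S)\geq\Pr(\Bin(m,p)\geq a)\cdot\E f(A).
\]
\end{enumerate}
\end{lem}

This lemma and the two that follow are proved after Theorem~\ref{thm:Main}.

\subsection*{Fourier analysis}

We give $2^V$ the uniform measure, and expand a function as
$g=\sum_T\hat g(T)\chi_T$, where $\chi_T(S)=(-1)^{|S\cap T|}$. The \emph{sign
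function} of a family is $1$ on the family and $-1$ elsewhere. Let $h_v$ be the
sign function of the sets containing $v$.

We use two standard facts, both found in \cite{ODonnell}. The
Friedgut-Kalai-Naor Theorem \cite{FKN} says that a $\pm1$-valued function $h$
of mean zero differs from some $\pm h_v$ with probability
$O\bigl(\sum_{|T|\geq2}\hat h(T)^2\bigr)$. Hypercontractivity says that
$\sum_T\rho^{|T|}\hat g(T)^2\leq\|g\|_{1+\rho}^2$ for $0\leq\rho\leq1$, and that
$\|g\|_r\leq(r-1)^{j/2}\|g\|_2$ when $r\geq2$ and $g$ has degree at most $j$.

We also need the inequality behind the recent proof of Chv\'atal's conjecture
by Chang, Liu and Liu. For an upset $\cW\subseteq2^V$, put
$\cW^*=\{S:V\setminus S\notin\cW\}$. For a function $w$ on $2^V$, put
$w(\cW)=\sum_{S\in\cW}w(S)$.

\begin{lem}[essentially Chang, Liu and Liu \cite{CLL}]\label{lem:CLL}
Let $w\geq0$ be a decreasing function on $2^V$, and put
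$\gamma_T=\sum_S\min\{w(S),w(S\triangle T)\}$. If $g$ is the sign function of
an upset $\cW$, then for every real $\lambda$,
\[
(1-\lambda)^2w(\cW)+(1+\lambda)^2w(\cW^*)\leq
(\hat g(\emptyset)-\lambda)^2w(2^V)+\sum_{T\neq\emptyset}\hat g(T)^2\gamma_T .
\]
\end{lem}

\subsection*{Proof of Theorem~\ref{thm:Stability}}

Deleting a few random vertices from each edge turns $\cH$ into a decreasing
weight, to which Lemma~\ref{lem:CLL} applies. The deletion may destroy all of
$\cF$, and we repair the damage with a random restriction.

\begin{proof}
Put $\eps=k^{-1/4}\log k$, so that each $(k-1)$-subset of an edge lies in at
least $(1+\eps)k$ edges. All implied constants are absolute, and $o(\cdot)$
refers to $k\to\infty$. We may assume that $\cF$ is nonempty. Note that
$|\cF|\leq ks$, as every member meets a fixed one.

\smallskip\noindent\emph{The vertex $v$.}
Extend $\cF$ to a maximal intersecting family $\cU\subseteq2^V$, with sign
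function $h$. Then $\cU$ is an upset containing exactly one set from each
complementary pair, so $\hat h(T)=0$ when $|T|$ is even. Since $h$ is
increasing, it is at least as close to each $h_v$ as to $-h_v$. The
Friedgut-Kalai-Naor Theorem thus gives a vertex $v$ with
\begin{equation}\label{eq:FKN}
\alpha:=\Pr(h\neq h_v)=O\Bigl(\sum_{|T|\geq3}\hat h(T)^2\Bigr).
\end{equation}

The upset generated by $\cB$ has measure at most $\alpha$. Indeed, half of its
sets avoid $v$, and $h\neq h_v$ on these sets and on their complements. If
$\cB$ is nonempty, then some vertex $y$ lies in at least $|\cB|/k$ of its
members. Lemma~\ref{lem:Compare}~(2), applied to the link of $y$ in $\cH$ with
$p=1/2$, shows that the same upset has measure at least
$\frac12\cdot\frac12\cdot|\cB|/(ks)$. Therefore
\begin{equation}\label{eq:B}
|\cB|\leq4k\alpha s,
\end{equation}
and it suffices to prove that
\begin{equation}\label{eq:goal}
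|\cF|\leq\bigl(1-\Omega(\eps\alpha)+e^{-k^{1/4}\log k}\bigr)s .
\end{equation}

\smallskip\noindent\emph{Two sets of vertices.}
Let $K$ consist of $v$, of the vertices $i$ with
\begin{equation}\label{eq:influential}
\sum_{T\ni i,\ |T|\leq40}\hat h(T)^2\geq k^{-1/2},
\end{equation}
and of one set of at most four vertices meeting every member of $\cF$, if there
is such a set. Then $|K|\leq40\sqrt k+5$. Hence each $(k-1)$-subset of an edge
is completed to an edge by at least $d:=\lceil(1+\eps/2)k\rceil$ vertices
outside $K$.

There is a set $D\supseteq K$ with $|D|\leq3k^5$ such that every member of
$\cF$ either meets $K$ or has at least five vertices in $D$. If $K$ meets every
member, take $D=K$. Otherwise, for each set $Y$ of at most four vertices we can
fix $F_Y\in\cF$ disjoint from $Y$. Every member of $\cF$ contains a sequence
$y_1,\dots,y_5$ with $y_i\in F_{\{y_1,\dots,y_{i-1}\}}$ for each $i$, and the
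entries of such a sequence are distinct. These sequences use at most
$k+\dots+k^5$ vertices in all, which we add to $K$ to get $D$.

\smallskip\noindent\emph{A decreasing weight.}
Let $\theta=k/d$. Given an edge $A$, choose an integer $b\geq0$ with
probability $(1-\theta)\theta^b$, and form $A'$ by deleting from $A$ a uniform
$b$-subset of $A\setminus K$. If $b>|A\setminus K|$, then $A'$ is undefined,
and every event involving it is taken to fail. Put
\[
w_0(S)=\sum_{A\in\cH}\Pr(A'=S),\qquad
\cH_S=\{Z\subseteq V\setminus(K\cup S):S\cup Z\in\cH\}.
\]
For $|S|=k-b$ with $b\geq0$ we have
\[
w_0(S)=(1-\theta)\theta^b\,|\cH_S|\bigg/\binom{k-|S\cap K|}{b},
\]
and $w_0$ vanishes on larger sets. Suppose that $b\geq1$ and $i\notin S$. Each
member of $\cH_{S\cup i}$ lies in at least $d$ members of $\cH_S$, so
$|\cH_S|\geq(d/b)|\cH_{S\cup i}|$. The binomial coefficient for $S$ is at most
$k/b$ times the one for $S\cup i$. Thus
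$w_0(S)\geq(\theta d/k)\,w_0(S\cup i)=w_0(S\cup i)$, and $w_0$ is decreasing.

To limit the total weight, we use instead
\[
w(S)=\max_{y\in D}w_0(S\cup y).
\]
This function is decreasing, is at most $w_0$, and agrees with $w_0$ on sets
that meet $D$. Since $A'\subseteq A$, every upset $\cW$ satisfies
$w(\cW)\leq w_0(\cW)\leq|\cW\cap\cH|$. We claim that
\begin{equation}\label{eq:gamma}
w(2^V)\leq6k^5s,\qquad \gamma_T\leq2s\ \text{ if }T\neq\emptyset,\qquad
\gamma_T\leq2(1-\eps/9)s\ \text{ if }|T|\geq3 .
\end{equation}
The first bound holds because $\sum_Sw_0(S\cup y)\leq2s$ for each $y$. For the
second, fix $i\in T$ and note that one of $S$ and $S\triangle T$ contains $i$.

For the third, fix a $3$-set $Y\subseteq T$, and let $N_j$ count the edges with
exactly $j$ vertices in $Y$. One of $S$ and $S\triangle T$ has at least two
vertices in $Y$, so $\gamma_T\leq2(N_2+N_3)$. Counting the exchanges of a
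vertex in $Y$ for a vertex outside $Y$ gives $2dN_2\leq2kN_1$ and
$3dN_3\leq kN_2$. So $N_1\geq(1+\eps/2)N_2$ and $N_2\geq3N_3$, and the claim
follows from
\[
3s\geq N_1+2N_2+3N_3\geq3(1+\eps/8)(N_2+N_3).
\]

\smallskip\noindent\emph{A random restriction.}
Put
\[
\delta=\begin{cases}k^{-1/4}&\text{if }\alpha\leq k^{-12},\\
k^{-1/2}&\text{if }\alpha>k^{-12}.\end{cases}
\]
Place each vertex of $V\setminus K$ independently in $P$ with probability
$\delta$, in $Q$ with probability $\delta$, and otherwise in neither. The upset
\[
\cU_{P,Q}=\{S\subseteq V:(S\setminus Q)\cup P\in\cU\}
\]
has $\cU_{P,Q}^*=\cU_{Q,P}$. Let $\zeta=\exp(-c\eps^2\delta k)$ for a small
absolute constant $c>0$. We show that
\begin{equation}\label{eq:lower}
\E\,w(\cU_{P,Q})\geq|\cF|-(2\delta)^5|\cB|-O(k^5\zeta s).
\end{equation}

Choose a uniform edge $A$ of $\cH$ and form $A'$, independently of $(P,Q)$. Put
$X=A'\setminus Q$ and $Z=A\setminus X$. All edges that can yield a given $X$ do
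so with the same probability. Hence, conditionally on $X$, the set $Z$ is
uniform in $\cH_X$. Call $X$ \emph{typical} if it meets $D$ and
$k-|X|\leq(1+\eps/8)\delta k$.

Condition on a typical $X$. The family $\cH_X$ is $d$-thick, and its members
have size $a=k-|X|$. Let $p=\delta(1-\delta)$. Since $\delta=o(\eps)$, we have
$dp\geq(1+\eps/4)\delta k$, and the Chernoff bound gives
$\Pr(\Bin(d,p)<a)\leq\zeta$. Let $P_0$ and $Z_0$ be a $\delta$-random and a
$p$-random subset of $V\setminus K$, independent of each other and of
everything else. Then
\begin{align*}
\Pr(A'\in\cU_{P,Q}\mid X)
&\geq\Pr\bigl(X\cup(P_0\setminus Z)\in\cU\mid X\bigr)\\
&\geq\Pr\bigl(X\cup(P_0\setminus Z_0)\in\cU\mid X\bigr)-\zeta\\
&\geq\Pr(X\cup Z_0\in\cU\mid X)-\zeta\\
&\geq\Pr(A\in\cF\mid X)-2\zeta .
\end{align*}
The first inequality holds because, given $A$ and $X$, the set $P\setminus A$
is distributed as $P_0\setminus A$. The second is Lemma~\ref{lem:Compare}~(2)
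for the increasing function $Y\mapsto\Pr(X\cup(P_0\setminus Y)\notin\cU)$. The
third holds because $P_0\setminus Z_0$ is $\delta(1-p)$-random and
$\delta(1-p)\geq p$. The fourth is Lemma~\ref{lem:Compare}~(2) for the
indicator of $\{Y:X\cup Y\in\cU\}$.

If $X$ is typical, then $A'$ and $A$ meet $D$. As $w=w_0$ on sets meeting $D$,
and at most $|D|s$ edges meet $D$, we obtain
\[
\E\,w(\cU_{P,Q})\geq|\cH|\Pr(X\text{ typical},\ A'\in\cU_{P,Q})
\geq\sum_{F\in\cF}\Pr(X\text{ typical}\mid A=F)-2\zeta|D|s .
\]
Given $A=F$, except with probability $\zeta$ we have both
$b\leq\eps\delta k/16$ and $|F\cap Q|\leq(1+\eps/16)\delta k$. Then $A'$ is
defined and $X$ is large enough to be typical. If $F$ meets $K$, so does $X$.
Otherwise $F\in\cB$ and $|F\cap D|\geq5$. In that case $Z$ is a uniform subset
of $F$ given its size, so the probability that $|Z|\leq2\delta k$ and $X$
misses $D$ is at most $(2\delta)^5$. This proves (\ref{eq:lower}).

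\smallskip\noindent\emph{The upper bound.}
Let $g$ be the sign function of $\cU_{P,Q}$, and put
\[
z=\hat g(\emptyset),\qquad W=\sum_{|T|\geq3}\hat g(T)^2,\qquad
\Sigma=w(\cU_{P,Q})+w(\cU_{Q,P}).
\]
By symmetry, $\E\Sigma=2\,\E\,w(\cU_{P,Q})$. Lemma~\ref{lem:CLL} and
(\ref{eq:gamma}) give, for every $\lambda$,
\begin{equation}\label{eq:upper}
(1-\lambda)^2w(\cU_{P,Q})+(1+\lambda)^2w(\cU_{Q,P})
\leq6k^5s(z-\lambda)^2+2s(1-\eps W/9).
\end{equation}
Given $R=P\cup Q$, the set $P$ is a uniform subset of $R$. Parseval's identity
and (\ref{eq:FKN}) therefore give
\[
\E W=\sum_T\hat h(T)^2\Pr(|T\setminus R|\geq3)
\geq(1-2\delta)^3\sum_{|T|\geq3}\hat h(T)^2=\Omega(\alpha).
\]
Also $z=\sum_{T\subseteq R}\hat h(T)\chi_T(P)$. Since $v\notin R$, the
coefficients in this sum are also coefficients of $h-h_v$, and the constant one
is zero. For $2\delta\leq\rho\leq1$, hypercontractivity yields
\begin{equation}\label{eq:z}
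\E z^2=\sum_{T\cap K=\emptyset}(2\delta)^{|T|}\hat h(T)^2
\leq\frac{2\delta}\rho\,\|h-h_v\|_{1+\rho}^2
=\frac{8\delta}\rho\,\alpha^{2/(1+\rho)}.
\end{equation}
We now show in each of the two cases that
\begin{equation}\label{eq:Sigma}
\E\Sigma\leq2s(1-\Omega(\eps\alpha)).
\end{equation}

If $\alpha\leq k^{-12}$, take $\lambda=0$ and $\rho=1/3$. The first term on the
right of (\ref{eq:upper}) has mean $O(k^5\alpha^{3/2}s)=o(\eps\alpha s)$, and
(\ref{eq:Sigma}) follows.

If $\alpha>k^{-12}$, take $\lambda=z$ when $|z|\leq1/2$, and use
$(1-|z|)^{-2}\leq1+6|z|$. When $|z|>1/2$, use $\Sigma\leq2w(2^V)$. Thus
\[
\E\Sigma\leq2s\bigl(1-\eps\,\E W/9+6\,\E|z|\bigr)+12k^5s\Pr(|z|>1/2).
\]
With $\rho=1/\log k$ we have $\alpha^{2/(1+\rho)}\leq e^{24}\alpha^2$, so
(\ref{eq:z}) gives $\E|z|=O(\alpha\sqrt{\delta\log k})=o(\eps\alpha)$.

For the last term, write $z=z_1+z_2$, where $z_1$ collects the terms with
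$|T|\leq40$. Then $\E z_2^2\leq(2\delta)^{40}$. Put
\[
M=\E(z_1^2\mid R)=\sum_{T\subseteq R,\ |T|\leq40}\hat h(T)^2 .
\]
Hypercontractivity gives $\E z_1^{80}=O(\E M^{40})$. Here $\delta=k^{-1/2}$,
and (\ref{eq:influential}) fails outside $K$. Separating the sets $T$ that meet
a given $U\subseteq V\setminus K$ from those that do not, we get
$\E(M\mid U\subseteq R)\leq(|U|+2)\delta$. Expanding $M^j$ and applying this to
the union of the $j$ sets in each term gives
$\E M^{j+1}\leq(40j+2)\delta\,\E M^j$. So $\E M^{40}=O(\delta^{40})$, and
Markov's inequality gives $\Pr(|z|>1/2)=O(k^{-20})$. The last term is therefore
$O(k^{-15}s)=o(\eps\alpha s)$, and again (\ref{eq:Sigma}) follows.

It remains to compare (\ref{eq:lower}) with (\ref{eq:Sigma}). By (\ref{eq:B}),
we have $(2\delta)^5|\cB|=O(k^{-1/4}\alpha s)=o(\eps\alpha s)$. If
$\alpha>k^{-12}$, then $\zeta=e^{-c\log^2k}$, and $k^5\zeta=o(\eps\alpha)$.
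Otherwise $\zeta=e^{-ck^{1/4}\log^2k}$, and $k^5\zeta=o(e^{-k^{1/4}\log k})$.
In both cases we obtain (\ref{eq:goal}).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Main}}

The exact bound will follow once we have a vertex of high degree. The next
lemma is in the spirit of Frankl's degree version of Theorem~\ref{thm:HM}
\cite{Frankl}.

\begin{lem}\label{lem:Degree}
Let $n>2k$ and $4\leq t\leq k$, with $\bigl((n-1-k)/k\bigr)^{t-3}\geq8k$. Let
$\cH$ be $n$-thick, let $\cF\subseteq\cH$ be intersecting, and let $v$ lie in
more than $(1-\beta_{t-1})s$ members of $\cF$. If exactly one member avoids
$v$, then $|\cF|\leq(1-\beta_k)s+1$. If at least two do, then
$|\cF|\leq(1-\beta_k)s$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix a large constant $k_0$, and take $C\geq1$ so large that $n\geq2k^4$
whenever $2\leq k<k_0$. Assume that $|\cF|>(1-\beta_k)s$. It suffices to find
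$t$ and $v$ as in Lemma~\ref{lem:Degree}. Since $\beta_j$ is the probability
that a uniform $(k-1)$-subset of $[n-1]$ misses $[j]$, we have
\[
\beta_j=\prod_{i=0}^{j-1}\Bigl(1-\frac{k-1}{n-1-i}\Bigr),\qquad
1-jq\leq\beta_j\leq(1-q)^j .
\]
There are three ranges.

If $k\geq k_0$ and $n\leq k^{3/2}$, take $t=\lceil4k^{1/4}\rceil$. The
condition on $t$ holds, as $(n-1-k)/k\geq1+\frac12k^{-1/4}\log k$. We have
$\beta_{t-1}\geq2^{-t}$ and $\beta_k\leq e^{-\sqrt k/2}$. The vertex of
Theorem~\ref{thm:Stability} is avoided by at most
$k^2(\beta_k+e^{-k^{1/4}\log k})s$ members of $\cF$. So it lies in at least
$(1-o(2^{-t}))s$ members, which is enough.

If $k\geq k_0$ and $n>k^{3/2}$, take $t=6$. Here $q<k^{-1/2}$, so
\[
|\cF|>(1-e^{-kq})s\geq\tfrac12\min\{1,kq\}\,s\geq\tfrac12\sqrt k\,qs .
\]
The spread lemma \cite{ALWZ,FKNP} gives $\kappa=O(\log k)$ such that a nonempty
family of $k$-sets has two disjoint members, provided that each set $X$ lies in
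at most a $\kappa^{-|X|}$ fraction of its members. Hence some nonempty $X$ lies
in more than $\kappa^{-|X|}|\cF|$ members of $\cF$. If $|X|\geq2$, then
(\ref{eq:spread}) gives $|\cF|\leq\kappa^{|X|}q^{|X|-1}s\leq\kappa^2qs$, a
contradiction. So $X$ is a single vertex, lying in more than
$\sqrt k\,qs/(2\kappa)\geq5qs\geq(1-\beta_5)s$ members.

If $k<k_0$, take $t=4$. Now $q\leq1/(2k^3)$ and
$|\cF|>(1-(1-q)^4)s>\frac72qs$. Call a pair of vertices \emph{heavy} if it lies
in more than $kq^2s$ members of $\cF$. By (\ref{eq:spread}), a set of size at
most $k$ that meets every member must meet every heavy pair. So each heavy pair
meets every member, and consequently any two heavy pairs meet. As $\cF$ has no
common vertex, there is a list of $k^2$ pairs such that every member contains
one of them: take $y$ in a fixed member, and $y'$ in a fixed member avoiding
$y$. Thus at most $k^3q^2s\leq qs/2$ members contain no heavy pair, and more
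than $3qs$ members contain one. By (\ref{eq:spread}) there are at least four
heavy pairs, so they all share a vertex. That vertex lies in more than
$3qs\geq(1-\beta_3)s$ members.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EKR}]
We check that an intersecting family with no common vertex has fewer than $s$
members. Lemma~\ref{lem:Compare}~(1), applied to one edge of a link, gives
$s\geq\binom{n-1}{k-1}$. So $\beta_ks>1$, and Theorem~\ref{thm:Main} handles
$k\geq4$. For $k\leq3$, the list of pairs above gives $|\cF|\leq k^2qs<s$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:Main} is false for $k=3$. Glue two copies of the family of all
triples of $[n]$ along an edge $Y$, and let $\cF$ consist of the edges with at
least two vertices in $Y$. Then $|\cF|=6(n-3)+1$, while $(1-\beta_3)s<6(n-3)$.
\end{rem}

\subsection*{Proof of Lemma~\ref{lem:Compare}}

Vectors in general position were brought into extremal set theory by Lov\'asz
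\cite{Lovasz}. We combine them with leading terms, as in \cite{Kalai,SW}. Given
a basis $e_1,\dots,e_m$ of $\R^m$, the \emph{leading set} of a nonzero element
of $\bigwedge^a\R^m$ is the set $A$ that maximizes $\sum_{i\in A}2^i$ among
those for which $e_A$ has a nonzero coefficient. The elements of a subspace $L$
have exactly $\dim L$ different leading sets. If two elements have disjoint
leading sets, then their wedge product is nonzero.

\begin{proof}
Both parts are trivial for $a=0$, and we use induction on $a$.

For (1), let $L$ be the span in question, and let $L_v$ be the span of the
$\xi_A$ with $v\in A\in\cA$. Put $\phi=|\cA|/|\cG|$. For $v$ of positive
degree, let $\phi_v$ be the fraction of the edges through $v$ that lie in
$\cA$. Wedging with $\xi_v$ embeds $\bigwedge^{a-1}(\R^m/\xi_v)$ in
$\bigwedge^a\R^m$, and the other vectors remain in general position in
$\R^m/\xi_v$. By induction in the link, $\dim L_v\geq\phi_v\binom{m-1}{a-1}$.

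Since $\phi=\sum_v\pi_v\phi_v$ and $\pi_v\leq1/m$, the $m$ largest values of
$\phi_v$ sum to at least $m\phi$. Use the corresponding vectors as a basis. For
each of these $m$ vertices, a leading set of $L_v$ contains $v$ and is a
leading set of $L$. Each leading set of $L$ is counted at most $a$ times, so
\[
a\dim L\geq m\phi\binom{m-1}{a-1}=a\phi\binom ma .
\]

For (2), put $\phi=\E f(A)$, $G(p)=\E f(S)$ and $G_v(p)=\E f(S\cup v)$. Write
$B_{m,a}(p)=\Pr(\Bin(m,p)\geq a)$. As $G_v\geq G$, we get from (\ref{eq:pi})
and induction in the links that
\[
(1-p)G'=\sum_v(G_v-G)\geq m\sum_v\pi_v(G_v-G)\geq m(\phi B_{m-1,a-1}-G).
\]
On the other hand, $(1-p)B_{m,a}'=m(B_{m-1,a-1}-B_{m,a})$. It follows that
$(1-p)^{-m}(G-\phi B_{m,a})$ is nondecreasing in $p$, and it is nonnegative at
$p=0$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:CLL}}

We include the argument, in the form given to it by Ellis, Filmus and Friedgut
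\cite{EFF}.

\begin{proof}
Both sides are integrals over the level sets of $w$, so we may assume that $w$
is the indicator of a downset $\cD$. Put $f=g-\lambda$. The symmetric matrix
with entries $\hat f(S\triangle S')$ has each $\chi_Y$ as an eigenvector, with
eigenvalue $f(Y)$. The right side of the lemma is the sum of the squared
entries of its principal submatrix on $\cD$, and hence the sum of the squared
eigenvalues of that submatrix.

For $A\in\cD$, let $p_A$ be the indicator of the subsets of $A$. The functions
$p_A$ are linearly independent and supported on $\cD$, and so are the functions
$\chi_Vp_A$. Now $p_A$ is a combination of the $\chi_Y$ with
$Y\cap A=\emptyset$, and $\chi_Vp_A$ is a combination of those with
$Y\supseteq A$. Thus $p_A$ has eigenvalue $-1-\lambda$ when $A\in\cW^*$, and
$\chi_Vp_A$ has eigenvalue $1-\lambda$ when $A\in\cW$. These two eigenvalues of
the submatrix therefore have multiplicities at least $|\cD\cap\cW^*|$ and
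$|\cD\cap\cW|$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:Degree}}

We split $\cF$ at $v$ into a cross-intersecting pair, as in \cite{BW1}, and
move this pair to a ground set of size $n-1$.

\begin{proof}
Put $N=n-1$ and $u=N-k$, so that $u\geq k$. Let
\[
\cA=\{F\setminus v:v\in F\in\cF\},\qquad\cB=\{F\in\cF:v\notin F\},
\]
where $\cB$ is nonempty. Give the vertices vectors in general position in
$\R^N$. Let $\cA'$ and $\cB'$ be the families of leading sets of the spans of
$\{\xi_A:A\in\cA\}$ and $\{\xi_B:B\in\cB\}$. Since $\xi_A\wedge\xi_B=0$ for all
such $A$ and $B$, every member of $\cA'$ meets every member of $\cB'$.

Some vertex $y$ lies in at least $|\cB|/k$ members of $\cB$. Apply
Lemma~\ref{lem:Compare}~(1) to the link of $v$ in $\R^N$, and to the link of
$y$ in $\R^N/\xi_y$. As $\binom{N-1}{k-1}\geq\frac12\binom N{k-1}$, we get
\begin{equation}\label{eq:transfer}
|\cA|\leq s\,|\cA'|\bigg/\binom N{k-1},\qquad
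|\cB|\leq2ks\,|\cB'|\bigg/\binom N{k-1}.
\end{equation}

Let $\cS$ consist of the $(k-1)$-subsets of $[N]$ that miss some member of
$\cB'$, so that $|\cA'|\leq\binom N{k-1}-|\cS|$. The complements of the members
of $\cB'$ have size $u$. The Kruskal-Katona Theorem shows that, for $j\leq k$,
\[
|\cB'|\geq\binom{N-j}u\quad\text{implies}\quad|\cS|\geq\binom{N-j}{k-1},
\quad\text{and so}\quad|\cA|\leq(1-\beta_j)s .
\]
Taking $j=k$ settles the case $|\cB|=1$. The conclusion fails for $j=t-1$, so
we can fix $j$ with $t\leq j\leq k$ and
$\binom{N-j}u\leq|\cB'|<\binom{N-j+1}u$.

Suppose that $|\cB|\geq2$. Any $2k$ of our vectors are independent, so also
$|\cB'|\geq2$. Then
\[
|\cS|\geq\binom u{k-1}+\binom{N-j-1}{k-2}.
\]
For $j<k$ this follows from $|\cS|\geq\binom{N-j}{k-1}$ and Pascal's identity.
For $j=k$ it follows by counting the subsets of two distinct $u$-sets. Moreover,
\[
\binom{N-j-1}{k-2}\bigg/\binom{N-j+1}u
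=\frac{u(u-1)}{(N-j+1)(N-j)}\prod_{i=2}^{j-2}\frac{u-i}{k-i}
\geq\frac14\Bigl(\frac uk\Bigr)^{j-3}\geq2k .
\]
Hence $|\cA'|+2k|\cB'|\leq\binom N{k-1}-\binom u{k-1}$, and
(\ref{eq:transfer}) gives $|\cF|\leq(1-\beta_k)s$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Weighted}}

Here we choose the vectors at random, and use their independence.

\begin{proof}
Spreading the weight of each given set evenly over its $2k$-subsets, with a
suitable scaling, we may assume that all the sets have size $2k$. We may also
assume that the weights sum to $1$, so that they describe a random $2k$-set
$\sigma$. The $k$-sets through the best vertex have weight
$p\binom{2k-1}{k-1}$, where $p=\max_v\Pr(v\in\sigma)$.

Let $\cF$ be intersecting. Take independent standard Gaussian vectors
$\xi_v\in\R^{2k}$, and let $L\subseteq\bigwedge^k\R^{2k}$ be the span of the
$\xi_F$ with $F\in\cF$. Since $L\wedge L=0$, the space $L$ is orthogonal to its
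image $*L$ under the Hodge star. Let $H$ be the orthogonal projection to $L$
minus the orthogonal projection to $*L$. Then $H$ has trace zero, and its
Frobenius norm satisfies $\|H\|^2\leq\binom{2k}k$. The mean $\E H$ commutes with
all signed permutations of the coordinates of $\R^{2k}$. It is therefore a
scalar, and so it is zero.

For a fixed $\sigma$, let $H_\sigma$ be the conditional expectation of $H$
given $(\xi_v)_{v\in\sigma}$. The $\xi_F$ with $F\in\cF$ and $F\subseteq\sigma$
are almost surely independent. They are eigenvectors of $H_\sigma$ with
eigenvalue $1$, and their Hodge stars have eigenvalue $-1$. Hence
$\|H_\sigma\|^2\geq2\,|\{F\in\cF:F\subseteq\sigma\}|$.

Now use the orthogonal (Hoeffding) decomposition
$H=\sum_{T\neq\emptyset}H^T$, in which $H_\sigma=\sum_{T\subseteq\sigma}H^T$
\cite[Section 8.3]{ODonnell}. Averaging over $\sigma$ shows that twice the
weight of $\cF$ is at most
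\[
\sum_{T\neq\emptyset}\Pr(T\subseteq\sigma)\,\E\|H^T\|^2
\leq p\,\E\|H\|^2\leq p\binom{2k}k=2p\binom{2k-1}{k-1}.\qedhere
\]
\end{proof}

\subsection*{Discussion}

Shifting can increase the maximum degree of $\cH$ and can destroy its
thickness, so the proof in \cite{BW1} does not carry over. In our argument,
Lemma~\ref{lem:Compare}~(1) takes its place once a dominant vertex is known.
That vertex comes from a comparison with a product measure, an idea used for
the complete family by Dinur and Friedgut \cite{DF}.

We do not settle the conjecture of Holroyd, Talbot and Borg in full.
Corollary~\ref{cor:EKR} leaves the range $2k\leq n<2k+Ck^{3/4}\log k$. In that
range, Theorem~\ref{thm:Weighted} gives the conjectured bound when each face is
counted once for every facet containing it. It thus gives the bound itself
whenever all $k$-element faces lie in equally many facets. It seems plausible
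that $|\cF|\leq s$ holds for intersecting subfamilies of every $2k$-thick
family.

\subsection*{Uniqueness of the extremal family}

The proof also identifies the families that reach the bound.

\begin{thm}
Under the hypotheses of Theorem~\ref{thm:Main}, suppose that
$|\cF|=(1-\beta_k)s+1$. Then for some edge $B$ and some vertex $v\notin B$,
\[
\cF=\{B\}\cup\{A\in\cH:v\in A,\ A\cap B\neq\emptyset\}.
\]
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:Main} gives a vertex $v$ to which
Lemma~\ref{lem:Degree} applies. As $|\cF|>(1-\beta_k)s$, exactly one member $B$
avoids $v$. So $\cF$ is contained in the displayed family. That family is
intersecting and has no common vertex, so by Theorem~\ref{thm:Main} it is no
larger than $\cF$.
\end{proof}

\end{document}
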